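\documentclass[3p,sort&compress,a4paper]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\sph}{\mathbb{S}^2}
\newcommand{\SO}{\mathrm{SO}(3)}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\Sb}{\bar{S}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\fsky}{f_{\mathrm{sky}}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\begin{frontmatter}

\title{Consistency of wavelet scattering for Gaussian random fields\\
in Euclidean space and on the sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
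The scattering transform iterates a wavelet transform and a modulus. Its spatial
averages are used as summary statistics of random fields that can be observed only
once. Mallat conjectured in 2012 that, for a stationary Gaussian process with
integrable covariance, the variance of these averages, summed over all paths of all
depths, tends to zero as the averaging window grows. We prove this conjecture. The
conclusion holds for a Gaussian field if and only if its spectral measure has no
atoms, and it extends to all ergodic square-integrable functionals of Gaussian
noise. Ergodicity alone is not sufficient: for some bounded ergodic fields an
arbitrarily large fraction of the energy escapes to infinite depth. On the sphere we
consider directional scale-discretised wavelets and isotropic Gaussian fields of any
integer spin, with no regularity assumption on the power spectrum. We give a
necessary and sufficient condition for the scattering moments of all orders to be
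jointly recovered from a single sky, and show that any measurable part of the sky
of positive area then suffices.
\end{abstract}

\begin{keyword}
wavelets; scattering transform; Gaussian random fields; hypercontractivity;
harmonic analysis on the sphere
\end{keyword}

\end{frontmatter}

%=============================================================================
\section{Introduction}
%=============================================================================

In cosmology a random field is usually available in one realisation, so that
ensemble averages have to be replaced by spatial ones. Wavelets are a natural tool
for doing this. On the sphere the standard constructions are needlets \cite{npw} and
directional scale-discretised wavelets \cite{wmvb}, together with their spin versions
\cite{gm,spin}. Baldi et al.\ \cite{bkmp} proved that the needlet coefficients of an
isotropic Gaussian field decorrelate at high frequency, which justifies spatial
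averaging. McEwen, Durastanti and Wiaux \cite{mdw} obtained localisation and
uncorrelation bounds in the directional case, and the localisation theory has since
been refined and extended \cite{sch1,sch2,hks}. The uncorrelation results of
\cite{bkmp,mdw} concern one application of the wavelet transform, and require the
power spectrum to be a smooth perturbation of a power law. The general question of
high-frequency ergodicity on the sphere is discussed in \cite{mp}.

Many of the wavelet statistics now in use are nonlinear and iterated. The scattering
transform of Mallat \cite{mallat} takes the modulus of the wavelet coefficients,
applies the wavelet transform to the result, and repeats. The expectations of the
fields obtained in this way are the scattering moments. They and their variants are
used to study the interstellar medium \cite{allys} and weak lensing \cite{cheng}, and
have been implemented on the sphere with scale-discretised wavelets
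\cite{mwm,mousset}.

For an ergodic field on $\R^d$ each individual moment is the limit of spatial
averages. The moments form an infinite vector, however, and the metric in which
fields are compared is its $\ell^2$ norm. Mallat calls the transform
\emph{mean-square consistent} if the variance of the spatial averages, summed over the
whole vector, tends to zero. On numerical evidence he conjectured that this holds for
every stationary Gaussian process with integrable covariance
\cite[Section~4]{mallat}. For wavelets satisfying an admissibility condition he also
showed that consistency is equivalent to conservation of energy by the moments.

Much is known about the propagation of energy when the averaging window is fixed. The
energy left at depth $n$ then tends to zero \cite{mallat}, exponentially under
suitable hypotheses \cite{wald,czaja,wgb} but arbitrarily slowly in general
\cite{fg}. These bounds are not uniform in the size of the window, and uniformity is
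what the conjecture requires. Mallat and Waldspurger \cite{mw} proved conservation of
energy by the moments when the input is a finite-dimensional random vector. Limit
theorems for low-order scattering of Gaussian and other processes are given in
\cite{bmbm,lsw}. To our knowledge the conjecture itself has remained open, and no
corresponding result is available on the sphere.

\subsection{Contribution}

We prove Mallat's conjecture, determine exactly which Gaussian fields satisfy its
conclusion, and establish its counterpart on the sphere.

The central estimate is independent of the wavelets, the dimension and the spectrum.
For a homogeneous Gaussian field of variance $\sigma^2$, the energy $\cE_n$ that
reaches depth $n$ satisfies
\begin{equation}\label{eq:introrate}
  \cE_n\le \frac{4\sigma^2}{\log n},\qquad n\ge2 .
\end{equation}
Moreover, $\cE_n\to0$ for every square-integrable equivariant functional of Gaussian
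noise (Theorem~\ref{thm:depth}). The reason is the following. Each layer removes the
squared means of the non-negative fields that enter it, so energy can survive only in
fields that are sparse. By hypercontractivity, a sparse field changes almost
completely when the underlying noise is slightly resampled. This use of
hypercontractivity goes back to Kahn, Kalai and Linial \cite{kkl}. The scattering
transform is non-expansive, so it cannot create such sensitivity.

On $\R^d$ it follows that every ergodic functional of Gaussian noise is mean-square
consistent, and that its scattering moments $\Sb_p$ satisfy
\begin{equation}
  \sum_p \Sb_p^{\,2}=\E X^2 .
\end{equation}
A Gaussian field has these properties if and only if its spectral measure has no atoms
(Theorem~\ref{thm:euclid}). An integrable covariance gives a spectral density, so the
conjecture is a special case. No admissibility condition is needed beyond the
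Littlewood--Paley identity. We also show that no argument based on ergodicity alone
could succeed: there are bounded ergodic fields whose moments capture an arbitrarily
small fraction of the energy (Theorem~\ref{thm:counter}).

On the sphere the limit of a large window is replaced by a high-frequency limit. For
an isotropic Gaussian field with power spectrum $C_\ell$, set
\begin{equation}\label{eq:intronu}
  \nu=\frac{\sum_\ell C_\ell}{\sum_\ell(2\ell+1)C_\ell}.
\end{equation}
We show that the total variance of the directional scattering coefficients, relative
to the variance of the field, tends to zero if and only if $\nu\to0$. In that case the
moments can also be recovered from a masked sky, for any measurable mask that leaves
positive area (Theorem~\ref{thm:sphere}). The spectrum is arbitrary. It may be
exponentially damped, oscillatory, or carried by a single multipole. To allow this, we
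replace the pointwise uncorrelation bounds of \cite{bkmp,mdw} by an averaged bound in
trace norm that holds for every spectrum.

We do not obtain the exponential decay of the total variance that is observed
numerically in \cite{mallat}, and we do not claim that Eq.~(\ref{eq:introrate}) is
sharp for wavelets.

\subsection{Outline}

The scattering transform and the two wavelet families are described in
Section~\ref{sec:transform}. The decay of energy with depth is proved in
Section~\ref{sec:depth}, and is applied to fields on $\R^d$ in
Section~\ref{sec:euclid}. Section~\ref{sec:local} contains the localisation and
uncorrelation properties needed on the sphere, and Section~\ref{sec:sphere} treats
complete and incomplete sky coverage. Two classical inequalities and three technical
calculations are collected in \ref{sec:aux}.

%=============================================================================
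\section{Scattering transform}\label{sec:transform}
%=============================================================================

\subsection{Analysis}

Let $G$ be $\R^d$ with Lebesgue measure, or $\SO$ with its invariant probability
measure. We write the group law multiplicatively when treating both at once. A random
field $Y$ on $G$ is \emph{homogeneous} if it is square integrable and mean-square
continuous, and the law of $(Y(hg))_{g\in G}$ does not depend on $h\in G$. Joint
homogeneity of several fields is defined in the same way. Quantities such as
$\E|Y|^2$ are evaluated at an arbitrary point. On $\R^d$ we apply wavelets to real
fields only.

Given a countable family of kernels $\psi_a\in L^1(G)$, $a\in\cA$, put
\begin{equation}
  A_aY(g)=\int_G Y(gh)\,\psi_a(h)\dd h .
\end{equation}
A \emph{path} $p$ is a finite word in the letters $a\in\cA$, and its length $|p|$ is
its \emph{depth}. The propagated fields and the scattering moments of a homogeneous
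field $X$ are
\begin{equation}
  U_\emptyset X=X,\qquad U_{pa}X=|A_aU_pX|,\qquad \Sb_p=\E\,U_pX .
\end{equation}
Both wavelet families considered below satisfy
\begin{equation}\label{eq:bessel}
  \sum_{a\in\cA}\E|A_aY|^2\le \E|Y|^2-|\E Y|^2
\end{equation}
for every homogeneous $Y$. We record two standard consequences \cite{mallat}. Define
\begin{equation}
  \cE_n=\sum_{|p|=n}\E|U_pX|^2,\qquad \cM_n=\sum_{|p|=n}|\Sb_p|^2,\qquad
  \sigma^2=\E|X-\E X|^2 .
\end{equation}
Applying Eq.~(\ref{eq:bessel}) to each $U_pX$ gives
\begin{equation}\label{eq:budget}
  \cE_{n+1}\le\cE_n-\cM_n,\qquad\text{and hence}\qquad
  \sum_{n\ge1}\cM_n\le\cE_1\le\sigma^2 .
\end{equation}
If $X$ and $X'$ are jointly homogeneous, we may apply it to $U_pX-U_pX'$. Since
$\bigl||z|-|z'|\bigr|\le|z-z'|$, induction gives
\begin{equation}\label{eq:nonexp}
  \sum_{|p|=n}\E|U_pX-U_pX'|^2\le\E|X-X'|^2 .
\end{equation}

\subsection{Wavelets in Euclidean space}\label{sec:wav-euclid}

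Fix a dilation parameter $\lambda>1$ and possibly complex functions
$\phi,\psi_1,\dots,\psi_K\in L^1(\R^d)$ with $\hat\phi(0)=1$ and
\begin{equation}\label{eq:lp}
  |\hat\phi(\xi)|^2=|\hat\phi(\lambda\xi)|^2
  +\frac12\sum_{i=1}^K\bigl(|\hat\psi_i(\xi)|^2+|\hat\psi_i(-\xi)|^2\bigr),
  \qquad\xi\in\R^d .
\end{equation}
This is the Littlewood--Paley condition of \cite{mallat}, where $\lambda=2$ and the
$\psi_i$ are rotations of one wavelet. It forces $\int\psi_i=0$. The letters are
$a=(j,i)$ with $j\in\Z$, and $\psi_a(x)=\lambda^{jd}\psi_i(\lambda^jx)$. Let
$\phi_J(x)=\lambda^{-Jd}\phi(\lambda^{-J}x)$, and let $\cA_J$ be the set of letters
with $j>-J$.

A real homogeneous field $Y$ has a symmetric uncentred spectral measure $\mu_Y$, of
mass $\E Y^2$. Summing Eq.~(\ref{eq:lp}) over scales and integrating against $\mu_Y$,
we obtain
\begin{equation}\label{eq:parseval-euclid}
  \E|Y*\phi_J|^2+\sum_{a\in\cA_J}\E|A_aY|^2=\E Y^2,\qquad
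  \sum_{a\in\cA}\E|A_aY|^2=\E Y^2-\mu_Y(\{0\}) .
\end{equation}
By the mean ergodic theorem, $\mu_Y(\{0\})\ge(\E Y)^2$, with equality if $Y$ is
ergodic. This proves Eq.~(\ref{eq:bessel}).

Let $\mathcal P_J$ be the set of paths with all letters in $\cA_J$. For
$p\in\mathcal P_J$, the windowed coefficient $S_{J,p}=(U_pX*\phi_J)(0)$ is an unbiased
estimator of $\Sb_p$. The field $X$ is \emph{mean-square consistent} if the total
variance
\begin{equation}
  \cV_J(X)=\sum_{p\in\mathcal P_J}\E|S_{J,p}-\Sb_p|^2
\end{equation}
tends to zero as $J\to\infty$.

\subsection{Wavelets on the sphere}\label{sec:wav-sphere}

Directional wavelet coefficients are functions of a rotation
$\rho=(\alpha,\beta,\gamma)\in\SO$. The point $\rho\,\mathbf n\in\sph$, where
$\mathbf n$ is the North pole, is the position of the wavelet, and $\gamma$ is its
orientation. We write $\|\cdot\|$ for $L^2$ norms on $\SO$, and give $\sph$ its
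invariant probability measure $\mathrm d\omega$.

The normalised Wigner functions $e^\ell_{mm'}=\sqrt{2\ell+1}\,D^{\ell*}_{mm'}$ form an
orthonormal basis of $L^2(\SO)$. Let $H_s$ be the closed span of the $e^\ell_{m,-s}$.
Its elements have the form $f(\beta,\alpha)\,\mathrm e^{-\mathrm is\gamma}$ with $f$ a
spin $s$ function on the sphere, and $L^2(\SO)=\bigoplus_{s\in\Z}H_s$. The transform
can therefore be iterated, by analysing each spin component with the directional
wavelets of that spin \cite{spin,mdw}.

Let $\kappa$ be a smooth non-negative kernel supported in $[\lambda^{-1},\lambda]$,
with $\sum_{j\ge0}\kappa(\lambda^{-j}\ell)^2=1$ for $\ell\ge1$. Let $\zeta_{\ell m}$
be a directionality component with azimuthal band-limit $N$. Thus
$\sum_{|m|\le\ell}|\zeta_{\ell m}|^2=1$ for $\ell\ge1$, $\zeta_{\ell m}=0$ for
$|m|\ge N$, and $\zeta_{\ell m}$ is independent of $\ell$ for $\ell\ge N$. The letters
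are $a=(s,j)$ with $s\in\Z$ and $j\ge0$, and
\begin{equation}\label{eq:kernel}
  \psi_{s,j}=\sum_{\ell\ge|s|}(2\ell+1)\,\kappa(\lambda^{-j}\ell)
  \sum_{|m|\le\ell}\zeta^*_{\ell m}D^\ell_{m,-s} .
\end{equation}
Up to normalisation and conjugation this is the spin $s$ wavelet of \cite{mdw}, lifted
to $\SO$. In contrast to that article, we let frequency increase with $j$ and impose no
band-limit. For $N=1$ and a scalar input only $s=0$ occurs, and $U_p$ is the propagator
of \cite{mwm}.

By orthogonality of the Wigner functions, $A_{s,j}$ annihilates $H_{s'}$ for $s'\ne s$,
and maps $e^\ell_{m,-s}$ to
$\kappa(\lambda^{-j}\ell)\sum_{m'}\zeta^*_{\ell m'}e^\ell_{mm'}$. Hence
\begin{equation}\label{eq:parseval-sphere}
  \sum_{a\in\cA}\|A_af\|^2=\|f\|^2-\Bigl|\int f\Bigr|^2,\qquad f\in L^2(\SO).
\end{equation}
This implies Eq.~(\ref{eq:bessel}), and shows that $f\mapsto(U_pf)_{|p|=n}$ is
non-expansive. The scattering coefficients of $f$ are $S_p(f)=\int U_pf$. Iterating
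Eq.~(\ref{eq:parseval-sphere}) gives, for every path $q$ and every $n\ge0$,
\begin{equation}\label{eq:subtree}
  \sum_{|p|<n}|S_{qp}(f)|^2+\sum_{|p|=n}\|U_{qp}f\|^2=\|U_qf\|^2 .
\end{equation}

Large spins carry little energy. For $p\ne\emptyset$ we have $U_pf=|h|$, where $h$ is
smooth and $\|\partial_\gamma h\|\le N\|h\|$. Thus
$\|\partial_\gamma U_pf\|\le N\|U_pf\|$, and the components of $U_pf$ with $|s|>Q$ have
energy at most $N^2Q^{-2}\|U_pf\|^2$. Group paths according to their first letter with
$|s|>Q$ and use Eq.~(\ref{eq:subtree}). For $f\in H_{s_0}$ and $Q>|s_0|$ this gives
\begin{equation}\label{eq:spin}
  \sum_{\substack{|p|=n\\ \text{some letter has }|s|>Q}}\|U_pf\|^2
  \le\frac{nN^2}{Q^2}\,\|f\|^2 .
\end{equation}

%=============================================================================
\section{Energy decay properties}\label{sec:depth}
%=============================================================================

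Let $W$ be an isonormal Gaussian process on a separable real Hilbert space, and let
$\pi$ be a strongly continuous orthogonal representation of $G$ on that space. We call
a field \emph{subordinated} if it has the law of
\begin{equation}\label{eq:subordinated}
  X(g)=F\bigl(W\circ\pi(g)\bigr),\qquad \E|F(W)|^2<\infty .
\end{equation}
Such a field is homogeneous. Every homogeneous Gaussian field is subordinated: take
the Gaussian Hilbert space that it generates, with $F$ affine. In general $F$ need not
be local or continuous. The class therefore contains log-normal fields, indicators of
excursion sets, and all square-integrable equivariant functions of white noise.

\begin{theorem}\label{thm:depth}
Let the kernels $\psi_a$ satisfy Eq.~(\ref{eq:bessel}). If $X$ is subordinated, then
$\cE_n\to0$ as $n\to\infty$. If $X$ is Gaussian, then $\cE_n\le4\sigma^2/\log n$ for
all $n\ge2$.
\end{theorem}

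\begin{proof}
Let $W'$ be an independent copy of $W$. For $0<t<1$ put
$W^t=tW+\sqrt{1-t^2}\,W'$, and define $X^t$ by Eq.~(\ref{eq:subordinated}) with $W^t$
in place of $W$. The fields $X$ and $X^t$ have the same law and are jointly
homogeneous. If $F=\sum_kF_k$ is the Wiener chaos expansion, then
\begin{equation}
  \delta(t):=\tfrac12\,\E|X-X^t|^2=\sum_{k\ge1}(1-t^k)\,\E|F_k|^2 .
\end{equation}
Hence $\delta(t)\to0$ as $t\to1$, and $\delta(t)=(1-t)\sigma^2$ if $F$ is affine.

Fix $n\ge1$. Expanding the squares in Eq.~(\ref{eq:nonexp}) gives
\begin{equation}\label{eq:stable}
  \cE_n-\sum_{|p|=n}\E\bigl[U_pX\;U_pX^t\bigr]\le\delta(t).
\end{equation}
At a fixed point of $G$ we have $U_pX=Z_p(W)$ and $U_pX^t=Z_p(W^t)$ for one functional
$Z_p\ge0$. Since $Z_p$ is non-negative, $\|Z_p\|_{L^1}=\Sb_p$. Put
$\theta=(1-t)/(1+t)$, so that $1/(1+t)=\theta+(1-\theta)/2$. Hypercontractivity,
Eq.~(\ref{eq:nelson}), and interpolation between $L^1$ and $L^2$ give
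\begin{equation}
  \E\bigl[U_pX\;U_pX^t\bigr]\le\|Z_p\|_{L^{1+t}}^2
  \le\bigl(\Sb_p^{\,2}\bigr)^{\theta}\bigl(\E|U_pX|^2\bigr)^{1-\theta}.
\end{equation}
We sum over $p$ by H\"older's inequality and substitute in Eq.~(\ref{eq:stable}), to
obtain
\begin{equation}\label{eq:key}
  \cE_n\le\delta(t)+\cM_n^{\theta}\,\cE_n^{1-\theta}.
\end{equation}
By Eq.~(\ref{eq:budget}), $\cE_n$ is non-increasing and $\cM_n\to0$. Therefore
$\lim_n\cE_n\le\delta(t)$ for every $t$, and the first assertion follows.

Now let $X$ be Gaussian with $\sigma>0$, and let $n\ge2$. By Eq.~(\ref{eq:budget})
there is $k\in\{1,\dots,n\}$ with $\cM_k\le\sigma^2/n$, and it suffices to bound
$\cE_k$. If $\cE_k\le\sigma^2/\sqrt n$ we are done, because $\log n\le4\sqrt n$.
Otherwise $\cM_k>0$ and $\cE_k/\cM_k\ge\sqrt n$. Eq.~(\ref{eq:key}) can be written
\begin{equation}
  \cE_k\,\frac{1-(\cM_k/\cE_k)^\theta}{\theta}\le(1+t)\,\sigma^2 .
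\end{equation}
Letting $t\to1$, as in the passage from hypercontractivity to the logarithmic Sobolev
inequality \cite{gross}, gives $\cE_k\log(\cE_k/\cM_k)\le2\sigma^2$. Thus
$\cE_k\le4\sigma^2/\log n$.
\end{proof}

%=============================================================================
\section{Stochastic properties in Euclidean space}\label{sec:euclid}
%=============================================================================

In this section $G=\R^d$, the wavelets are those of Section~\ref{sec:wav-euclid}, and
$X$ is real and homogeneous. It is shown in \ref{sec:window} that
$\sum_{p\in\mathcal P_J}\E|S_{J,p}|^2=\E X^2$ for every $J$. Since each $S_{J,p}$ is
unbiased, it follows that
\begin{equation}\label{eq:defect}
  \cV_J(X)=\E X^2-\sum_{p\in\mathcal P_J}\Sb_p^{\,2}
  \;\searrow\;
  \Delta(X):=\E X^2-\sum_p\Sb_p^{\,2}
  \qquad(J\to\infty).
\end{equation}
Thus $X$ is mean-square consistent if and only if $\Delta(X)=0$.

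\subsection{Gaussian and subordinated fields}

\begin{theorem}\label{thm:euclid}
If $X$ is subordinated and ergodic, then it is mean-square consistent and
$\sum_p\Sb_p^{\,2}=\E X^2$. A Gaussian field is mean-square consistent if and only if
the spectral measure of its covariance has no atoms. In particular, every Gaussian
field with integrable covariance is mean-square consistent.
\end{theorem}

\begin{proof}
If $X$ is ergodic, so is each $U_pX$. Then Eq.~(\ref{eq:parseval-euclid}) gives
$\cE_{n+1}=\cE_n-\cM_n$ for all $n\ge0$, so that $\Delta(X)=\lim_n\cE_n$. For
subordinated $X$ this limit is zero by Theorem~\ref{thm:depth}. A homogeneous Gaussian
field whose spectral measure has no atoms is ergodic (see \cite{maruyama} and
\cite[Section~6.5]{adler}), so it is consistent.

Conversely, let $X$ be Gaussian with $\Delta(X)=0$. Adding a constant to $X$ does not
change $\Delta(X)$, so assume $\E X=0$. Let $B$ be a translation-invariant event of
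probability $q\in(0,1)$. The field remains homogeneous when conditioned on $B$ or on
its complement. Let $v,v'\in\ell^2$ be the two conditional vectors of scattering
moments. By Eq.~(\ref{eq:budget}),
\begin{equation}
  \E X^2=\|qv+(1-q)v'\|^2\le q\|v\|^2+(1-q)\|v'\|^2
  \le q\,\E[X^2\mid B]+(1-q)\,\E[X^2\mid B^c]=\E X^2 .
\end{equation}
Equality throughout forces $v=v'$ and $\E[X^2\mid B]=\E[X^2\mid B^c]$. The conditional
expectation of $X^2$ given the invariant events is therefore constant. Its variance is
the mass at the origin of the spectral measure of $X^2-\E X^2$. That measure is
$2\mu_X*\mu_X$, whose mass at the origin is $2\sum_\xi\mu_X(\{\xi\})^2$. Hence $\mu_X$
has no atoms.
\end{proof}

\subsection{General ergodic fields}

\begin{theorem}\label{thm:counter}
For every wavelet family as in Section~\ref{sec:wav-euclid} and every $\varepsilon>0$
there is an ergodic field $X$, with $1$-Lipschitz realisations and $|X|\le1$, such
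that
\begin{equation}
  \E X^2>1-\varepsilon\qquad\text{and}\qquad\sum_p\Sb_p^{\,2}<\varepsilon .
\end{equation}
Consequently $\cV_J(X)>1-2\varepsilon$ for every $J$.
\end{theorem}

\begin{proof}
Let $\cX$ be the space of $1$-Lipschitz functions $\R^d\to[-1,1]$. It is compact and
metrisable under locally uniform convergence. Let $\mathfrak M$ be the set of
translation-invariant probability measures on $\cX$. It is convex, and compact for a
metric $d_w$ that induces weak convergence. Write $\Sb(\mu)\in\ell^2$ for the vector
of scattering moments under $\mu\in\mathfrak M$. This map is affine and has norm at
most one. Each of its coordinates is weakly continuous, since $f\mapsto U_pf(0)$ is
continuous on $\cX$ by dominated convergence. It follows that $\mathfrak M$ is complete
for the stronger metric
\begin{equation}
  d_S(\mu,\mu')=d_w(\mu,\mu')+\|\Sb(\mu)-\Sb(\mu')\|_{\ell^2}.
\end{equation}
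We show that the ergodic measures are dense for $d_S$.

They are dense for $d_w$, by the usual block construction. Given $\mu$, tile $\R^d$ by
cubes of side $R$, and place on each cube an independent sample of $\mu$. Clip this
sample at each point $x$ to the interval $[-u(x),u(x)]$, where $u(x)$ is the distance
to the boundary of the cube. Then translate the whole field by a vector uniform in
$[0,R)^d$. The resulting law lies in $\mathfrak M$, and it is ergodic because the
blocks are independent and identically distributed. It tends weakly to $\mu$ as
$R\to\infty$, because clipping has no effect where $u\ge1$.

For a real $h\in C(\cX)$, let $h_R$ be the average of the translates of $h$ over
$[0,R]^d$. For $k\ge1$ put
\begin{equation}
  O_{h,k}=\{\mu\in\mathfrak M:\ \Var_\mu(h_R)<1/k\ \text{ for some }R\}.
\end{equation}
This set is open for $d_w$, and hence for $d_S$. To see that it is dense for $d_S$, fix
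$\mu$ and take ergodic $\mu_i\to\mu$ weakly. The vectors $\Sb(\mu_i)$ are bounded and
converge coordinatewise to $\Sb(\mu)$, so they converge weakly in $\ell^2$. By Mazur's
lemma there are finite convex combinations $\mu'_n$ of $\{\mu_i:i\ge n\}$ with
$\Sb(\mu'_n)\to\Sb(\mu)$ in norm. Thus $d_S(\mu_n',\mu)\to0$. The mean ergodic theorem,
applied to each $\mu_i$, gives
\begin{equation}
  \lim_{R\to\infty}\Var_{\mu_n'}(h_R)\le\sup_{i\ge n}|\mu_i(h)-\mu(h)|^2 ,
\end{equation}
so $\mu'_n\in O_{h,k}$ for large $n$.

By Baire's theorem, the intersection of the $O_{h,k}$, over all $k$ and all $h$ in a
countable dense subset of $C(\cX)$, is dense for $d_S$. Every measure in it is ergodic.
Indeed, $h$ and $h_R$ have the same conditional expectation given the invariant events,
and its variance is at most $\inf_R\Var_\mu(h_R)=0$.

Finally, let $\mu_0$ give mass $\frac12$ to each of the constant functions $\pm1$.
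Under $\mu_0$ we have $\E X^2=1$, and $\Sb(\mu_0)=0$ because the wavelets have mean
zero. Any ergodic measure sufficiently close to $\mu_0$ for $d_S$ has the required
properties. The last assertion follows from Eq.~(\ref{eq:defect}).
\end{proof}

%=============================================================================
\section{Localisation and uncorrelation properties}\label{sec:local}
%=============================================================================

From now on $G=\SO$ and the wavelets are those of Section~\ref{sec:wav-sphere}. For
$\omega\in\sph$ and $0<r<1$, let $I_\omega$ and $I'_\omega$ denote multiplication by
the indicators of the sets of $\rho$ with $\rho\,\mathbf n$ within geodesic distance
$r$ and $r/2$ of $\omega$, respectively. These sets have measures $b=\sin^2(r/2)$ and
$b'=\sin^2(r/4)$, and
\begin{equation}\label{eq:caps}
  \int I_\omega\dd\omega=b,\qquad\int I'_\omega\dd\omega=b',\qquad b\le4b' .
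\end{equation}

\subsection{Localisation}

The localisation bound of \cite[Section~4]{mdw} shows that, for fixed $s$ and
$\beta_0>0$,
\begin{equation}\label{eq:loc}
  \sup_{\beta\ge\beta_0}|\psi_{s,j}(\alpha,\beta,\gamma)|=O(\lambda^{-j})
  \qquad(j\to\infty).
\end{equation}
Only this weak form is needed, and a direct proof for all $s\in\Z$ is given in
\ref{sec:decay}. It implies that scattering at fine scales is almost local. Put
\begin{equation}\label{eq:V}
  \cB=\{(s,j):|s|\le Q,\ j\ge j_0\},\qquad
  Vf=(U_pf)_{p\in\cB^n}\in L^2(\SO;\ell^2).
\end{equation}

\begin{lemma}\label{lem:local}
Fix $n\ge0$, $Q$, $r$ and $\eta>0$. For all sufficiently large $j_0$ there is a
$2$-Lipschitz map $V':L^2(\SO)\to L^2(\SO;\ell^2)$ such that, for all $f$, all
$\omega$ and all $c\ge0$,
\begin{equation}
  \|Vf-V'f\|\le\eta\|f\|,\qquad V'(cf)=c\,V'f,\qquad
  I'_\omega V'f=I'_\omega V'(I_\omega f).
\end{equation}
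\end{lemma}

\begin{proof}
For $n=0$ take the identity. For $n\ge1$ define $V'$ in the same way as $V$, with each
kernel restricted to $\beta\le r/(2n)$. The points $\rho\,\mathbf n$ and
$\rho h\,\mathbf n$ are at distance $\beta(h)$, so the last two properties hold. The
quantity
\begin{equation}
  \eta_1=\Bigl(\sum_{a\in\cB}
  \bigl\|\psi_a\mathbf 1_{\beta>r/(2n)}\bigr\|_{L^1}^2\Bigr)^{1/2}
\end{equation}
tends to zero as $j_0\to\infty$, by Eq.~(\ref{eq:loc}). By Young's inequality and
Eq.~(\ref{eq:parseval-sphere}), one truncated layer is $(1+\eta_1)$-Lipschitz, and it
differs from the true layer by at most $\eta_1$ times the norm of its input. By
induction, $V'$ is $(1+\eta_1)^n$-Lipschitz and
$\|Vf-V'f\|\le((1+\eta_1)^n-1)\|f\|$.
\end{proof}

\subsection{Uncorrelation}

Fix $s_0\in\Z$. An \emph{isotropic Gaussian field of spin $s_0$} is a homogeneous field
$T$ on $\SO$, with realisations in $H_{s_0}$, whose real and imaginary parts are
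jointly centred Gaussian. Real scalar fields are included, and so are polarisation
fields with arbitrary $E$ and $B$ spectra. We normalise by $\E\|T\|^2=1$. Let
$\sigma_\ell^2$ be the expected energy of $T$ in degree $\ell$, and put
\begin{equation}
  \nu=\nu(T)=\sum_\ell\frac{\sigma_\ell^2}{2\ell+1}.
\end{equation}
Since $\sigma_\ell^2$ is proportional to $(2\ell+1)C_\ell$, this agrees with
Eq.~(\ref{eq:intronu}).

Regard $L^2(\SO)$ as a real Hilbert space, and let $\sC$ be the covariance operator of
$T$. It is proved in \ref{sec:trace} that, for every spectrum,
\begin{equation}\label{eq:trace}
  \iint\|I_\omega\sC I_{\omega'}\|_{\tr}\dd\omega\dd\omega'
  \le3b\,\bigl(r+(|s_0|+1)\nu\bigr)^{1/3},
\end{equation}
where $\|\cdot\|_{\tr}$ is the trace norm.Two typical small caps are therefore nearly independent when $\nu$ is small. The next
lemma makes this precise. For a random element $Z$ of a Hilbert space we write
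$\Var Z=\E\|Z-\E Z\|^2$.

\begin{lemma}\label{lem:uncorr}
Let $Z_\omega$, $\omega\in\sph$, be $1$-Lipschitz maps from $L^2(\SO)$ to a Hilbert
space, depending continuously on $\omega$ at each argument, with $Z_\omega(0)=0$. Then
\begin{equation}
  \Var\int Z_\omega(I_\omega T)\dd\omega\le c_0\,b\,(r+\nu)^{1/6},
\end{equation}
where $c_0$ depends only on $s_0$.
\end{lemma}

\begin{proof}
The variance is the integral over $\omega,\omega'$ of the covariance of
$Z_\omega(I_\omega T)$ and $Z_{\omega'}(I_{\omega'}T)$. By homogeneity
$\E\|I_\omega T\|^2=b$, so this covariance has modulus at most $b$. The pairs at
distance at most $2r$ have measure $\sin^2r$, and contribute at most $br^2$.

For any other pair the two caps are disjoint. Put
\begin{equation}
  \Sigma=(I_\omega+I_{\omega'})\,\sC\,(I_\omega+I_{\omega'}),\qquad
  \Sigma'=I_\omega\sC I_\omega+I_{\omega'}\sC I_{\omega'},\qquad
  \tau=\|I_\omega\sC I_{\omega'}\|_{\tr}.
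\end{equation}
Let $Y$ and $Y'$ be the images of one white noise under $\Sigma^{1/2}$ and
$\Sigma'^{1/2}$. Then $(I_\omega Y,I_{\omega'}Y)$ has the law of
$(I_\omega T,I_{\omega'}T)$. The pair $(I_\omega Y',I_{\omega'}Y')$ has the same
marginals, and its two components are independent. By Eq.~(\ref{eq:ps}),
\begin{equation}
  \E\|Y-Y'\|^2=\|\Sigma^{1/2}-\Sigma'^{1/2}\|_{\HS}^2
  \le\|\Sigma-\Sigma'\|_{\tr}\le2\tau .
\end{equation}
The covariance in question equals
\begin{equation}
  \E\langle Z_\omega(I_\omega Y),Z_{\omega'}(I_{\omega'}Y)\rangle
  -\E\langle Z_\omega(I_\omega Y'),Z_{\omega'}(I_{\omega'}Y')\rangle .
\end{equation}
We replace one factor at a time and use the Cauchy--Schwarz inequality. This bounds
its modulus by
\begin{equation}
  \sqrt b\,\Bigl[\bigl(\E\|I_\omega(Y-Y')\|^2\bigr)^{1/2}
  +\bigl(\E\|I_{\omega'}(Y-Y')\|^2\bigr)^{1/2}\Bigr]\le2\sqrt{b\tau}.
\end{equation}
The lemma follows on integrating, by Jensen's inequality and Eq.~(\ref{eq:trace}).
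\end{proof}

%=============================================================================
\section{Stochastic properties on the sphere}\label{sec:sphere}
%=============================================================================

By homogeneity $\E S_p(T)=\Sb_p$. By Theorem~\ref{thm:depth} and
Eq.~(\ref{eq:subtree}), $\sum_p|S_p(T)|^2=\|T\|^2$ almost surely.

A \emph{mask} is a measurable function $\chi:\sph\to[0,1]$ with
$\fsky=\int\chi\dd\omega>0$. We regard it as a function of $\rho\,\mathbf n$. When only
$\chi T$ is observed, we discard the coarse scales and estimate $\Sb_p$ by
\begin{equation}
  \widehat S_p^{(j_0)}=
  \begin{cases}
    S_p(\chi T)/\fsky,&\text{if every letter of $p$ has $j\ge j_0$},\\
    0,&\text{otherwise}.
  \end{cases}
\end{equation}

\begin{theorem}\label{thm:sphere}
Let $T_1,T_2,\dots$ be isotropic Gaussian fields of spin $s_0$ with $\E\|T_i\|^2=1$,
and let $\Sb_{p,i}$ be their scattering moments.
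\begin{enumerate}
\item[(a)] $\sum_p\E|S_p(T_i)-\Sb_{p,i}|^2\to0$ if and only if $\nu(T_i)\to0$.
\item[(b)] If $\nu(T_i)\to0$, then for every mask
\begin{equation}
  \lim_{j_0\to\infty}\ \limsup_{i\to\infty}\
  \sum_p\E\bigl|\widehat S^{(j_0)}_{p,i}-\Sb_{p,i}\bigr|^2=0 .
\end{equation}
\end{enumerate}
All sums run over the paths of every depth.
\end{theorem}

If a field has no power below degree $\ell_0$, then $\nu\le1/(2\ell_0+1)$. The theorem
therefore applies to the normalised high-frequency components of \emph{every} isotropic
Gaussian field. It also applies to the scale-invariant spectrum
$C_\ell\propto1/(\ell(\ell+1))$ truncated at a growing band-limit $L$, for which
$\nu=O(1/\log L)$. We omit the index $i$ in the proof.

\subsection{Averages at fixed depth}

Suppose that $\nu\to0$. For a bounded measurable function $h$ on $\SO$ put
\begin{equation}
  \Phi_n(h)=\sum_{|p|=n}\Var\int h\,U_pT .
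\end{equation}
We prove the following two limits together, by induction on $n\ge0$:
\begin{align}
  \sum_{\substack{|p|=n\\ \text{some letter has }j<j_0}}\E\|U_pT\|^2&\to0
  \qquad\text{for every }j_0,\label{eq:coarse}\\
  \Phi_n(h)&\to0\qquad\text{for every }h.\label{eq:phi}
\end{align}

Assume Eq.~(\ref{eq:phi}) at all depths below $n$. The wavelets with $j<j_0$ see only
the degrees $1\le\ell\le\lambda^{j_0}$. In these degrees the harmonic coefficients of
$U_pT$ have mean zero, because $\E U_pT$ is constant. Group the paths in
Eq.~(\ref{eq:coarse}) according to their first letter with $j<j_0$. By
Eq.~(\ref{eq:subtree}), the sum is at most
\begin{equation}
  \sum_{k<n}\ \sum_{1\le\ell\le\lambda^{j_0}}\ \sum_{m,m'}
  \Phi_k\bigl(e^{\ell*}_{mm'}\bigr).
\end{equation}
This is a finite sum of terms that tend to zero, which proves Eq.~(\ref{eq:coarse}).

To prove Eq.~(\ref{eq:phi}) we may assume $|h|\le1$. Fix $Q>|s_0|$, $r$ and $\eta$, and
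choose $j_0$ and $V'$ by Lemma~\ref{lem:local}. By Eqs.~(\ref{eq:spin}) and
(\ref{eq:coarse}), the paths outside $\cB^n$ contribute at most $nN^2/Q^2+o(1)$ to
$\Phi_n(h)$. The paths in $\cB^n$ contribute
\begin{equation}
  \Var\int h\,VT\le2\eta^2+2\Var\int h\,V'T .
\end{equation}
By Eq.~(\ref{eq:caps}) and the locality of $V'$,
\begin{equation}
  \int h\,V'T=\frac{2}{\sqrt{b'}}\int Z_\omega(I_\omega T)\dd\omega,\qquad
  Z_\omega(f)=\frac1{2\sqrt{b'}}\int h\,I'_\omega V'f .
\end{equation}
Each $Z_\omega$ is a $1$-Lipschitz map into $\ell^2$, by the Cauchy--Schwarz
inequality. Lemma~\ref{lem:uncorr} and $b\le4b'$ now give
\begin{equation}
  \limsup\Phi_n(h)\le\frac{nN^2}{Q^2}+2\eta^2+32\,c_0\,r^{1/6}.
\end{equation}
Letting $Q\to\infty$ and $r,\eta\to0$ completes the induction.

\subsection{Complete coverage}

Suppose that $\nu\to0$. By Eq.~(\ref{eq:subtree}) and Theorem~\ref{thm:depth}, for
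every $n\ge2$,
\begin{equation}
  \sum_p\E|S_p(T)-\Sb_p|^2\le\sum_{k<n}\Phi_k(1)+\cE_n
  \le\sum_{k<n}\Phi_k(1)+\frac4{\log n}.
\end{equation}
The last term does not depend on the field. Taking the limit along the sequence, and
then letting $n\to\infty$, proves sufficiency in (a).

Conversely, suppose that the total variance tends to zero. The random vector
$(S_p(T))_p$ has norm $\|T\|$, so $\|T\|-\|\Sb\|_{\ell^2}\to0$ in mean square. Hence
$\|T\|^2\to1$ in probability. Let $c$ be the largest eigenvalue of $\sC$. Then
$\|T\|^2$ is the sum of $c\,\xi^2$, with $\xi$ standard normal, and a variable
independent of $\xi$. Such a sum can converge in probability to a constant only if
$c\to0$. The degree $\ell$ part of $H_{s_0}$ has real dimension at most $2(2\ell+1)$,
so $\sigma_\ell^2\le2(2\ell+1)c$. Therefore
\begin{equation}
  \nu\le2(\ell_0+1)\,c+\frac1{2\ell_0+3}
\end{equation}
for every $\ell_0$, and $\nu\to0$. This proves (a).

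\subsection{Incomplete coverage}

Let $\mathcal F_n(j_0)$ be the set of paths of depth $n$ in which every letter has
$j\ge j_0$. We first show that the mask almost commutes with propagation along these
paths. For fixed $n$, and uniformly over all normalised fields $T$,
\begin{equation}\label{eq:commute}
  \lim_{j_0\to\infty}\ \sum_{p\in\mathcal F_n(j_0)}
  \E\|U_p(\chi T)-\chi\,U_pT\|^2=0 .
\end{equation}

Both $T$ and $\chi T$ lie in $H_{s_0}$. By Eq.~(\ref{eq:spin}), the paths containing a
spin $|s|>Q$ contribute at most $4nN^2/Q^2$. It remains to estimate
$V(\chi T)-\chi VT$, with $V$ as in Eq.~(\ref{eq:V}), in the norm
$(\E\|\cdot\|^2)^{1/2}$.

Let $\tilde\chi:\sph\to[0,1]$ be continuous. The map $V$ is non-expansive, and $T$ and
$VT$ are homogeneous. So replacing $\chi$ by $\tilde\chi$ changes this norm by at most
$2\|\chi-\tilde\chi\|$. For large $j_0$, replacing $V$ by the map $V'$ of
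Lemma~\ref{lem:local} changes it by at most a further $2\eta$.

Let $w(r)$ be the modulus of continuity of $\tilde\chi$. Using the locality and the
positive homogeneity of $V'$, we find for every $f$ and $\omega$ that
\begin{align}
  \bigl\|I'_\omega\bigl(V'(\tilde\chi f)-\tilde\chi V'f\bigr)\bigr\|
  &\le\bigl\|V'(\tilde\chi I_\omega f)-V'(\tilde\chi(\omega)I_\omega f)\bigr\|
     +w(r)\,\|V'(I_\omega f)\|\nonumber\\
  &\le4\,w(r)\,\|I_\omega f\| .
\end{align}
Squaring, integrating over $\omega$ and using Eq.~(\ref{eq:caps}) gives
$\|V'(\tilde\chi f)-\tilde\chi V'f\|\le8w(r)\|f\|$. We choose $Q$ large, then
$\tilde\chi$ close to $\chi$ in $L^2$, and then $r$ and $\eta$ small. This proves
Eq.~(\ref{eq:commute}).

Now fix $n\ge2$ and split the sum in (b) into three parts. Below, $o(1)$ denotes a
quantity that vanishes in the iterated limit of (b).

First take the paths of depth $k<n$ in $\mathcal F_k(j_0)$. For these,
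\begin{equation}
  \fsky\bigl(\widehat S_p^{(j_0)}-\Sb_p\bigr)
  =\int\bigl(U_p(\chi T)-\chi U_pT\bigr)
  +\Bigl(\int\chi U_pT-\E\int\chi U_pT\Bigr).
\end{equation}
Their contribution is $o(1)$, by Eq.~(\ref{eq:commute}) and by Eq.~(\ref{eq:phi}) with
$h=\chi$.

For the other paths of depth below $n$ the estimator is zero and
$|\Sb_p|^2\le\E\|U_pT\|^2$. Their contribution is $o(1)$ by Eq.~(\ref{eq:coarse}).

Finally, Eqs.~(\ref{eq:subtree}) and (\ref{eq:commute}) show that the paths of depth at
least $n$ contribute at most
\begin{equation}
  \frac2{\fsky^2}\sum_{p\in\mathcal F_n(j_0)}\E\|U_p(\chi T)\|^2+2\cE_n
  \le\Bigl(\frac4{\fsky^2}+2\Bigr)\frac4{\log n}+o(1).
\end{equation}
Letting $n\to\infty$ proves (b), and completes the proof of
Theorem~\ref{thm:sphere}.

%=============================================================================
\appendix
\section{Auxiliary results}\label{sec:aux}
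%=============================================================================

\subsection{Two classical inequalities}

Let $W$ and $W^t$ be as in Section~\ref{sec:depth}, and let $P_u$ be the operator that
multiplies the $k$th Wiener chaos by $u^k$. Nelson's hypercontractivity theorem
\cite{nelson,gross} states that $P_u$ is a contraction from $L^{q}$ to $L^{q'}$ when
$1<q\le q'$ and $u^2\le(q-1)/(q'-1)$. In particular, for every real square-integrable
functional $Z$,
\begin{equation}\label{eq:nelson}
  \E\bigl[Z(W)Z(W^t)\bigr]=\|P_{\sqrt t}Z\|_{L^2}^2\le\|Z\|_{L^{1+t}}^2 .
\end{equation}
The Powers--St\o rmer inequality \cite[Lemma~4.1]{ps} states that positive trace-class
operators $\Sigma,\Sigma'$ satisfy
\begin{equation}\label{eq:ps}
  \|\Sigma^{1/2}-\Sigma'^{1/2}\|_{\HS}^2\le\|\Sigma-\Sigma'\|_{\tr},
\end{equation}
where $\|\cdot\|_{\HS}$ is the Hilbert--Schmidt norm.

\subsection{Conservation of energy for a fixed window}\label{sec:window}

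We prove that $\sum_{p\in\mathcal P_J}\E|S_{J,p}|^2=\E X^2$ for every real homogeneous
field on $\R^d$. For admissible wavelets this is due to Mallat \cite{mallat}. The
argument below needs only Eq.~(\ref{eq:lp}). It compares the window with a non-negative
kernel, in the spirit of \cite{wald,wgb}.

Fix $J$, and put
\begin{equation}
  e_n=\sum_{p\in\cA_J^n}\E|U_pX|^2,\qquad
  l_n=\sum_{p\in\cA_J^n}\E|S_{J,p}|^2 .
\end{equation}
By Eq.~(\ref{eq:parseval-euclid}), $e_{n+1}=e_n-l_n$. Hence $l_n\to0$, and it remains
to show that $e_n\to0$.

Since $\hat\phi_J$ is continuous and equals one at the origin, there is a Schwartz
function $g\ge0$ with $g(0)>0$ and $|\hat g|\le|\hat\phi_J|$. One may take a small
multiple of $|u|^2$, where $\hat u\ge0$ is a smooth bump supported near the origin. Let
$g_r$ be the uniform probability density on the ball of radius $r$ about the origin.
For small $r$ we have $g_r\le c_r\,g$ for some constant $c_r$. If $|p|\ge1$, then
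$U_pX\ge0$, so
\begin{equation}
  \E|U_pX*g_r|^2\le c_r^2\,\E|U_pX*g|^2\le c_r^2\,\E|S_{J,p}|^2 .
\end{equation}
We bound the differences $U_pX-U_pX*g_r$ by applying Eq.~(\ref{eq:nonexp}) to $X$ and
its translates. Minkowski's inequality then gives
\begin{equation}
  \sqrt{e_n}\le\sup_{|x|\le r}\bigl(\E|X(x)-X(0)|^2\bigr)^{1/2}+c_r\sqrt{l_n},
  \qquad n\ge1 .
\end{equation}
Letting $n\to\infty$ and then $r\to0$ proves the claim.

\subsection{Decay of the spin wavelets}\label{sec:decay}

We prove Eq.~(\ref{eq:loc}). For large $j$, the kernel $\psi_{s,j}$ is a fixed finite
linear combination of the functions
\begin{equation}\label{eq:piece}
  \sum_\ell(2\ell+1)\,\kappa(\lambda^{-j}\ell)\,D^\ell_{mm'},
  \qquad m'=-s,\quad|m|<N .
\end{equation}
Apply $|m-m'|$ times the first-order operator that raises, or lowers, the second index
of a Wigner function. This gives
$D^\ell_{mm'}=v(\ell)\,\mathcal D\,D^\ell_{mm}$, where $\mathcal D$ is a smooth
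differential operator on $\SO$ that does not depend on $\ell$, and
\begin{equation}
  v(\ell)=\prod_{\min(m,m')\le u<\max(m,m')}\bigl(\ell(\ell+1)-u(u+1)\bigr)^{-1/2}.
\end{equation}
The $k$th derivative of $v$ is $O(\ell^{-k})$ as $\ell\to\infty$. Moreover,
$D^\ell_{mm}(\rho)$ is a Fourier coefficient, with respect to $\gamma$, of the character
\begin{equation}
  \tr D^\ell(\rho)=\frac{\sin((\ell+\frac12)\vartheta)}{\sin(\vartheta/2)},
\end{equation}
where $\vartheta$ is the rotation angle of $\rho$. Changing $\gamma$ does not change
$\beta$, and $\beta\le\vartheta\le2\pi-\beta$. Repeated summation by parts shows that
\begin{equation}
  \sum_\ell(2\ell+1)\,v(\ell)\,\kappa(\lambda^{-j}\ell)\,
  \mathrm e^{\pm\mathrm i(\ell+\frac12)\vartheta}
\end{equation}
and each of its derivatives in $\vartheta$ are $O(\lambda^{-jk})$ for every $k$,
uniformly on compact subsets of $(0,2\pi)$. The functions in Eq.~(\ref{eq:piece}) obey
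the same bound on $\beta\ge\beta_0$.

\subsection{Upper bound of the trace norm}\label{sec:trace}

We prove Eq.~(\ref{eq:trace}). The operator $\sC$ commutes with left translations, and
its range lies in $H_{s_0}$. Decomposing its eigenspaces, we can write
$\sC=\sum_ic_i\Pi_i$ with $c_i>0$. Here $\Pi_i$ projects onto a real irreducible
subspace of $H_{s_0}$ of dimension $d_i=2\ell_i+1$, and
\begin{equation}\label{eq:weights}
  \sum_ic_id_i=1,\qquad\sum_ic_i=\nu .
\end{equation}

Consider one such projection $\Pi$, of rank $d=2\ell+1$, and an orthonormal basis
$f_1,\dots,f_d$ of its range. By invariance $\sum_k|f_k(\rho)|^2$ is constant, so it
equals $d$. Hence $\|I_\omega\Pi\|_{\HS}^2=bd$.

For $u\in\R^3$ let $L_u$ be the generator of left rotations about $u$. It is linear in
$u$. For a unit vector $u$, its singular values on the range of $\Pi$ are $|m|$,
$-\ell\le m\le\ell$. Suppose that $z=\rho\,\mathbf n$ is within distance $r$ of
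$\omega$, and write $\omega=(\omega\cdot z)z+u$, so that $|u|\le r$. At the point
$\rho$, a rotation about $z$ changes only $\gamma$, and therefore
$|L_zf_k(\rho)|=|s_0|\,|f_k(\rho)|$. Also
$\sum_k|L_uf_k(\rho)|^2\le\ell^2r^2d$, because $L_u$ has norm at most $\ell r$ on the
range of $\Pi$. Integrating over these $\rho$, we obtain
\begin{equation}\label{eq:angular}
  \|I_\omega L_\omega\Pi\|_{\HS}\le\sqrt{bd}\,(|s_0|+\ell r)\le\sqrt{bd}\;d\,w,
  \qquad w=r+\frac{|s_0|+1}{d}.
\end{equation}

Assume that $w\le1$, and put $M=d\,w^{2/3}$, so that $M\ge dw\ge1$. Let $P_\omega$
project onto the part of the range of $\Pi$ on which $-L_\omega^2\le M^2$. Its rank is
at most $2M+1\le3M$. On the complementary part $L_\omega$ is invertible, with inverse
of norm at most $1/M$. So Eq.~(\ref{eq:angular}) gives
\begin{equation}
  \|I_\omega(\Pi-P_\omega)\|_{\HS}\le\sqrt{bd}\,\frac{d\,w}{M}=\sqrt{bd}\;w^{1/3}.
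\end{equation}
By Eq.~(\ref{eq:caps}),
$\int\|P_\omega I_{\omega'}\|_{\HS}^2\dd\omega'=b\operatorname{rank}P_\omega\le3bM$.
We combine these estimates with
\begin{equation}
  \|I_\omega\Pi I_{\omega'}\|_{\tr}
  \le\|I_\omega P_\omega\|_{\HS}\,\|P_\omega I_{\omega'}\|_{\HS}
  +\|I_\omega(\Pi-P_\omega)\|_{\HS}\,\|\Pi I_{\omega'}\|_{\HS},
\end{equation}
and find
\begin{equation}
  \int\|I_\omega\Pi I_{\omega'}\|_{\tr}\dd\omega'
  \le(\sqrt3+1)\,bd\,w^{1/3}\le3\,bd\,w^{1/3}.
\end{equation}
The final bound also holds when $w>1$, since always
$\|I_\omega\Pi I_{\omega'}\|_{\tr}\le bd$. Summing over $i$, and using Jensen's
inequality with the weights $c_id_i$ of Eq.~(\ref{eq:weights}), we conclude that
\begin{equation}
  \iint\|I_\omega\sC I_{\omega'}\|_{\tr}\dd\omega\dd\omega'
  \le3b\sum_ic_id_i\Bigl(r+\frac{|s_0|+1}{d_i}\Bigr)^{1/3}
  \le3b\,\bigl(r+(|s_0|+1)\nu\bigr)^{1/3}.
\end{equation}

%=============================================================================
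\end{document}
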